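\documentclass[10pt]{article}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newcommand{\RPU}{\mathit{RP}_{\cup}}
\newcommand{\Lad}{\mathit{Lad}}
\newcommand{\Sm}{\mathit{Sm}}
\newcommand{\df}{\mathrel{\triangleright}}

\title{The Price of Composition Consistency:\\
A No-Show Paradox and a Monotonic Ranked Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berker et al.\ (2025) make any neutral voting rule composition-consistent (CC), but their transformation keeps monotonicity, independence of Smith-dominated alternatives (ISDA), and participation only in weakened, ``clone-aware'' forms. We determine which of these losses are forced by CC itself. The loss of participation is forced: no anonymous, resolvable CC rule satisfies pessimistic participation, and every decisive CC rule with participation lets two voters overrule all others in two-candidate elections. For decisive rules that respect majorities between two candidates, the conflict arises with four voters and four candidates, and both numbers are optimal. Condorcet consistency is not assumed. The other two losses are avoidable: we give a variant of Ranked Pairs that is anonymous, resolvable, CC, monotonic, Smith-consistent, and ISDA, and a polynomial-time refinement with all these properties except possibly ISDA. It follows that a transformation into CC rules that leaves two-candidate elections unchanged can preserve monotonicity and ISDA in full, but not participation.
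\end{abstract}

\section{Introduction}\label{sec:intro}

A committee of seven must choose among three proposals, two of which, $a$ and $b$, are drafts of the same text. The members rank them as follows:
\begin{center}
\begin{tabular}{|c|c|c|}\hline
3 voters & 3 voters & 1 voter\\\hline
$b\succ a\succ c$ & $c\succ a\succ b$ & $a\succ b\succ c$\\\hline
\end{tabular}
\end{center}
The drafts are adjacent on every ballot, so they are \emph{clones}. The committee normally uses Plurality. To avoid splitting the vote, it first compares the two drafts jointly with $c$, and then compares them with each other. The drafts win four to three, and then $a$ wins four to three. Now suppose that one member changes her ballot from $c\succ a\succ b$ to $a\succ c\succ b$. There are no longer any clones, so Plurality is applied directly and elects $b$. Proposal $a$ has lost by gaining support.

The two-stage count is required by \emph{composition consistency (CC)}, an axiom of \citet{LLL} that strengthens the \emph{independence of clones (IoC)} of \citet{T87}. The committee's procedure is an instance of the transformation $f\mapsto f^{CC}$ of \citet{B25}, whose main theorem shows that $f^{CC}$ is always CC and inherits many properties of $f$. Monotonicity, ISDA, and participation are inherited only in \emph{clone-aware} form, that is, for changes to the profile that respect its clone sets. This is a substantial restriction, since a single ballot can destroy every non-trivial clone set. We therefore ask: \emph{Are these losses a defect of one transformation, or the price of composition consistency?}

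\subsection{Our Contributions}
\begin{itemize}
\item We prove a no-show paradox for CC (Theorem~\ref{thm:noshow}). An anonymous, resolvable CC rule must violate pessimistic participation. A decisive CC rule with participation must have a voter who, between two candidates, defeats every coalition that does not contain one particular other voter. The bounds of four voters and four candidates are tight, and CC cannot be weakened to IoC (Proposition~\ref{prop:sharp}).
\item We construct an anonymous, resolvable CC rule that is monotonic, Smith-consistent, and ISDA (Theorem~\ref{thm:union}). We then refine it to a rule computable in polynomial time, for which we prove all these properties except ISDA (Theorem~\ref{thm:ladder}). To our knowledge, no anonymous, resolvable rule was previously known to be both CC and monotonic.
\item We settle which clone-aware relaxations can be removed from the transformation theorem (Theorem~\ref{thm:repair}). If the new rule must agree with the old one on two-candidate profiles, then those for monotonicity and ISDA can be removed and the one for participation cannot. Requiring agreement on clone-free three-candidate profiles as well already rules out monotonicity.
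\end{itemize}

\subsection{Related Work}

\paragraph{No-Show Paradoxes.}
\citet{M88} shows that Condorcet consistency conflicts with participation when there are four candidates, and \citet{JPG} treat set-valued rules. \citet{BGP} find the exact numbers of voters needed: 12 for decisive rules, 14 for pessimistic participation, and 17 for optimistic participation. Up to renaming, the four ballots in our Lemma~\ref{lem:blocs} are among those they use. \citet{H26} shows that Condorcet consistency, IoC, positive involvement, and resolvability are incompatible. These results do not imply ours, because a CC rule need not be Condorcet-consistent: in the committee's second profile, $a$ is a Condorcet winner. \citet{BBS} and \citet{BB26} show that IoC conflicts with population consistency for non-probabilistic rules. In contrast, IoC is compatible with participation, as the descending-coalitions method of \citet{W97} shows.

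\paragraph{Ranked Pairs and Ties.}
Ranked Pairs \citep{T87} with unrestricted tie-breaking is NP-hard to compute \citep{BF12} and fails IoC. \citet{ZT} restore IoC by breaking ties with one voter's ballot, and \citet{B25} prove that this non-anonymous variant is CC. Taking the union over all voters \citep{HP23} restores anonymity but loses CC \citep{B25}. Transforming the union recovers CC, but with no guarantee of monotonicity. Our tie-breaking order and our path certificates adapt the impartial orders and stacks of \citeauthor{ZT}. We exploit the fact that the tie-breaking ranking need not keep clones together.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Profiles and clones.}
Voters are positive integers. A \emph{profile} $\sigma$ assigns a strict ranking $\sigma_i$ of a set $A$ of $m$ candidates to each voter $i$ in a finite electorate of size $n\ge1$. We write rankings as words, best candidate first. Let $N(x,y)$ be the set of voters who rank $x$ above $y$, and let $M(x,y)=|N(x,y)|-|N(y,x)|$ be the \emph{margin}. We say that $x$ \emph{beats} $y$ if $M(x,y)>0$. The \emph{Smith set} $\Sm(\sigma)$ is the smallest nonempty set whose members beat all other candidates. We write $\sigma|_B$ for the restriction to $B\subseteq A$, $\sigma\setminus B$ for $\sigma|_{A\setminus B}$, and $B+x$ for $B\cup\{x\}$.

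A nonempty $K\subseteq A$ is a \emph{clone set} if it is an interval of every ballot. A profile is \emph{clone-free} if its only clone sets are $A$ and the singletons. The \emph{contraction} $\sigma/K$ is obtained by deleting all of $K$ except for one representative $k$.

\paragraph{Social choice functions and axioms.}
A \emph{social choice function (SCF)}, or \emph{rule}, maps each profile to a nonempty set of winners. All our SCFs are neutral, so the choice of representative is immaterial.

\begin{definition}[\citealp{LLL}]
An SCF $f$ is \emph{CC} if, for every profile $\sigma$ and clone set $K$,
\[
f(\sigma)=\begin{cases}
\bigl(f(\sigma/K)\setminus\{k\}\bigr)\cup f(\sigma|_K)&\text{if }k\in f(\sigma/K),\\
f(\sigma/K)&\text{otherwise.}
\end{cases}
\]
\end{definition}

The usual formulation, with a partition into clone sets, follows by contracting the parts one at a time. IoC asks only that $f(\sigma)$ and $f(\sigma/K)$ agree outside $K$, and agree on whether $K$ contains a winner. We also call $f$
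\begin{itemize}
\item \emph{anonymous} if renaming voters has no effect, and \emph{decisive} if there is always exactly one winner;
\item \emph{resolvable} if each winner can be made the only winner by adding one ballot;
\item \emph{monotonic} if raising a winner on some ballots, with no other change, keeps her a winner;
\item \emph{Smith-consistent} if always $f(\sigma)\subseteq\Sm(\sigma)$, and \emph{Condorcet-consistent} if this holds whenever $|\Sm(\sigma)|=1$;
\item \emph{ISDA} if $f(\sigma)=f(\sigma\setminus\{z\})$ whenever $z\notin\Sm(\sigma)$.
\end{itemize}
An SCF \emph{respects majorities} if, in every \emph{two-candidate} profile, a candidate who beats the other is the only winner.

Let $\sigma+r$ be $\sigma$ with a new voter whose ballot is $r$, and let $U$ be any nonempty top segment of $r$. \emph{Pessimistic participation} requires that $f(\sigma)\subseteq U$ imply $f(\sigma+r)\subseteq U$. \emph{Optimistic participation} requires that $f(\sigma)\cap U\ne\emptyset$ imply $f(\sigma+r)\cap U\neq\emptyset$. Thus the newcomer's worst, respectively best, winner does not get worse. For decisive SCFs the two coincide and are called \emph{participation}.

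\paragraph{The CC transformation.}
The clone sets of a profile are represented by a PQ-tree \citep{EFS}, whose nodes are clone sets and whose leaves are the candidates. At a \emph{Q-node}, every voter ranks the children in one fixed order or its reverse; we include all nodes with two children. At a \emph{P-node}, contracting the children gives a clone-free profile. The rule $f^{CC}$ descends from the root and elects the leaves it reaches. At a P-node it visits the children chosen by $f$. At a Q-node it uses $f$ to hold a two-candidate contest between the two orders, and visits the first child of the winning order, or all children in case of a tie.

\citet[Section~4]{B25} prove that $f^{CC}$ is CC, agrees with $f$ on clone-free profiles, equals $f$ if $f$ is CC, and is polynomial-time computable if $f$ is. It inherits anonymity, Condorcet and Smith consistency, decisiveness, and the clone-aware forms of monotonicity, ISDA, and optimistic participation.

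\section{A No-Show Paradox for CC}\label{sec:noshow}

Fix an SCF $f$. For disjoint nonempty sets of voters $X$ and $Y$, write $X\df Y$ if $x$ is the only winner of the two-candidate profile in which $X$ prefers $x$, $Y$ prefers $y$, and nobody else votes. Our argument uses four blocs of voters, with these ballots:
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
$V_1$&$V_2$&$V_3$&$V_4$\\\hline
$abdc$&$bcda$&$cdab$&$dabc$\\\hline
\end{tabular}
\end{center}
We write $\sigma^{234}$ for the profile in which exactly $V_2$, $V_3$, and $V_4$ vote, and so on.

\begin{lemma}\label{lem:blocs}
Let $f$ be CC, and let $V_1,\dots,V_4$ be pairwise disjoint with
\[
V_1\df V_2,\qquad V_2\df V_3,\qquad V_3\df V_4,\qquad (V_3\cup V_4)\df V_1.
\]
Then $f$ violates pessimistic participation. If $f$ satisfies optimistic participation, then it has more than one winner on $\sigma^{234}$ or on $\sigma^{1234}$.
\end{lemma}

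\begin{proof}
The sets $\{b,c,d\}$, $\{c,d,a\}$, and $\{d,a,b\}$ are clone sets of $\sigma^{12}$, $\sigma^{23}$, and $\sigma^{34}$, respectively. Contracting them gives
\[
f(\sigma^{12})=\{a\},\qquad f(\sigma^{23})=\{b\},\qquad f(\sigma^{34})=\{c\}.
\]
In $\sigma^{134}$, both $\{a,b,d\}$ and $\{a,b\}$ are clone sets. Within the former, $V_3\cup V_4$ prefers $d$ and $V_1$ prefers $\{a,b\}$. Hence CC gives $f(\sigma^{134})\subseteq\{c,d\}$.

Assume pessimistic participation, and add blocs one voter at a time. Adding $V_4$ to $\sigma^{23}$ gives $f(\sigma^{234})\subseteq\{d,a,b\}$. Adding $V_2$ to $\sigma^{34}$ gives $f(\sigma^{234})\subseteq\{b,c\}$. So $f(\sigma^{234})=\{b\}$. We can now reach $\sigma^{1234}$ in three ways.
\begin{itemize}
\item Adding $V_1$ to $\sigma^{234}$ gives $f(\sigma^{1234})\subseteq\{a,b\}$.
\item Adding $V_2$ to $\sigma^{134}$ gives $f(\sigma^{1234})\subseteq\{b,c,d\}$.
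\item Adding $V_4$ to $\sigma^{12}$ gives $f(\sigma^{124})\subseteq\{d,a\}$. Adding $V_3$ then gives $f(\sigma^{1234})\subseteq\{c,d,a\}$.
\end{itemize}
The three bounds on $f(\sigma^{1234})$ have empty intersection, a contradiction. Under optimistic participation, each inclusion in this paragraph becomes a nonempty intersection. This gives the same contradiction if $\sigma^{234}$ and $\sigma^{1234}$ each have a single winner.
\end{proof}

For a rule that respects majorities, the lemma applies whenever $|V_3|+|V_4|>|V_1|>|V_2|>|V_3|>|V_4|$. In particular, optimistic participation forces ties even when all these inequalities hold by a wide margin.

\begin{theorem}\label{thm:noshow}
Let $f$ be a CC SCF.
\begin{enumerate}
\item[(1)] If $f$ is anonymous and resolvable, then it violates pessimistic participation.
\item[(2)] If $f$ is decisive and satisfies participation, then every electorate can be listed as $v_1,\dots,v_n$ so that $\{v_i\}\df Z$ for all $i$ and all nonempty $Z\subseteq\{v_{i+2},\dots,v_n\}$. In particular, within this electorate, $X\df Y$ whenever $v_1\in X$ and $v_2\notin Y$.
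\item[(3)] If $f$ is decisive and respects majorities, then it violates participation on profiles with at most four voters and four candidates.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Assume pessimistic participation. If $q\ge1$ voters prefer $x$ and $q$ prefer $y$, both candidates win by symmetry. By resolvability, some extra ballot makes $x$ the only winner. That ballot ranks $x$ first: otherwise, adding a further ballot with $x$ first would keep $x$ the only winner of an evenly split profile. More supporters of $x$ keep her the only winner, so $X\df Y$ whenever $|X|>|Y|$. Now apply Lemma~\ref{lem:blocs} to blocs of sizes $6,5,4,3$.

(2) For disjoint nonempty $X$ and $Y$, exactly one of $X\df Y$ and $Y\df X$ holds. Suppose that $\{u\}\df\{v\}\df\{w\}\df\{u\}$, and give $u,v,w$ the ballots $abc$, $bca$, $cab$. By CC, the electorates $\{u,v\}$, $\{v,w\}$, and $\{w,u\}$ elect $a$, $b$, and $c$, respectively. By participation, the winner for all three voters lies in $\{c,a\}\cap\{a,b\}\cap\{b,c\}=\emptyset$. So $\df$ linearly orders the individual voters. List them so that $\{v_i\}\df\{v_j\}$ for $i<j$.

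We use induction on $|Z|$, the case $|Z|=1$ being immediate. Otherwise, let $v_j$ be the first member of $Z$, and let $Z'=Z\setminus\{v_j\}\subseteq\{v_{i+3},\dots,v_n\}$. Then $\{v_{i+1}\}\df\{v_j\}$, and $\{v_{i+1}\}\df Z'$ by induction. Put $V_1=\{v_i\}$ and $V_2=\{v_{i+1}\}$, and let $V_3,V_4$ be $\{v_j\},Z'$ in the order for which $V_3\df V_4$. Lemma~\ref{lem:blocs} excludes $Z\df\{v_i\}$, so $\{v_i\}\df Z$. For the last claim, start from $\{v_1\}\df Y$ and add the other members of $X$.

(3) Apply the proof of (2) to four voters. It uses at most four candidates, and it gives $\{v_1\}\df\{v_3,v_4\}$, which violates majorities.
\end{proof}

The next result, proved in Appendix~\ref{app:noshow}, shows that the paradox is tight in four respects.

\begin{proposition}\label{prop:sharp}
For each of the following, there is an SCF that respects majorities and has the stated properties:
\begin{enumerate}
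\item[(a)] decisiveness, CC, and participation, on profiles with at most three candidates;
\item[(b)] decisiveness, CC, and participation, on profiles with at most three voters;
\item[(c)] decisiveness, IoC, and participation, on all profiles;
\item[(d)] anonymity, CC, and optimistic participation, on all profiles.
\end{enumerate}
\end{proposition}

\section{Monotonic Ranked Pairs}\label{sec:rp}

Anonymity forces ties, and CC forces ties inside a clone set to be resolved independently of those outside it. Monotonicity then requires the resulting winners to survive when a promotion destroys the clone set. We meet these demands by allowing many tie-breaking rankings.

\subsection{Breaking Ties with an Arbitrary Ranking}

Fix a neutral rule $\varphi$ for two-candidate profiles, and call $(x,y)$ an \emph{edge} if $\varphi(\sigma|_{\{x,y\}})=\{x\}$. Unless stated otherwise, $\varphi$ is majority rule, so that $(x,y)$ is an edge exactly when $x$ beats $y$. We need general $\varphi$ only in Section~\ref{sec:repair}.

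Let $\tau$ be any ranking of $A$, viewed as an assignment of distinct heights. Order the edges by decreasing margin. Among edges of equal margin, compare the heights of their lower endpoints and then those of their upper endpoints, with smaller heights coming \emph{earlier}. This order has the following property.
\begin{quote}
(O) If two edges of equal margin share an endpoint, the earlier one is the one whose other endpoint is lower in $\tau$.
\end{quote}
Go through the edges in order, and \emph{lock} each edge that does not create a directed cycle with those already locked. Let $G_\tau(\sigma)$ be the locked graph. For restricted profiles we restrict $\tau$. An edge $(y,x)$ is \emph{overruled} in a graph $G$ if $G$ has a path from $x$ to $y$ all of whose edges are earlier than $(y,x)$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] $G_\tau(\sigma)$ is the unique acyclic set $G$ of edges such that every edge outside $G$ is overruled in $G$.
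\item[(b)] If no locked edge enters $S\subsetneq A$ from outside, then deleting $S$ from $G_\tau(\sigma)$ gives $G_\tau(\sigma\setminus S)$.
\item[(c)] A candidate $a$ is a source of $G_\tau(\sigma)$ if and only if every edge into $a$ is overruled in the graph consisting of $G_\tau(\sigma\setminus\{a\})$ and all edges out of $a$.
\item[(d)] If $\varphi$ is monotonic, a source remains a source when raised on ballots, in $\tau$, or both.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The locked graph has this property. For any such $G$, induction along the order shows that the procedure locks exactly the edges of $G$.

(b) Paths that start outside $S$ stay outside $S$, so the remaining graph satisfies (a).

(c) If $a$ is a source, all edges out of $a$ are locked, and (b) shows that the stated graph is $G_\tau(\sigma)$. Conversely, under the stated condition that graph satisfies (a).

(d) We use (c). The graph $G_\tau(\sigma\setminus\{a\})$ is unchanged, no edge into $a$ appears, and no edge out of $a$ disappears. Consider a surviving edge $(b,a)$ and its old overruling path, which starts with some $(a,c)$. The margin of $(b,a)$ has not increased and the heights of its endpoints have not decreased. So it is still later than the edges of the path that avoid $a$. The margin of $(a,c)$ has not decreased, and the order of $b$ and $c$ in $\tau$ is unchanged. So $(a,c)$ is still earlier than $(b,a)$ by (O).
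\end{proof}

Part (d) is the reason for starting from the \emph{bottom} of $\tau$: it allows $\tau$ to be a ballot on which the winner is raised. The next lemma holds even if $\tau$ separates the clones.

\begin{lemma}\label{lem:clones}
Let $K$ be a clone set, represented in $\sigma/K$ by its lowest member $k$ in $\tau$. Then $G_\tau(\sigma)$ is obtained from $G_\tau(\sigma/K)$ by replacing $k$ with $G_\tau(\sigma|_K)$ and copying each edge at $k$ to every member of $K$.
\end{lemma}

\begin{proof}
The resulting graph is acyclic, since a cycle would lie inside $K$ or project to a closed walk in $G_\tau(\sigma/K)$. We check Lemma~\ref{lem:basic}(a). Missing edges inside $K$ are overruled in $G_\tau(\sigma|_K)$, and missing edges that avoid $K$ are overruled in $G_\tau(\sigma/K)$.

Let $e$ be a missing edge between $k'\in K$ and a candidate outside $K$. Its copy $e_0$ at $k$ is overruled in $G_\tau(\sigma/K)$ by a path with one end at $k$. Replace $k$ by $k'$ in this path. The edges that avoid $k'$ are earlier than $e_0$, which by (O) is no later than $e$. The edge at $k'$ is earlier than $e$, because by (O) this comparison is the same as the corresponding one at $k$. So $e$ is overruled.
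\end{proof}

\subsection{An Anonymous Rule}

\begin{definition}
Let $\RPU(\sigma)$ be the set of candidates who are sources of $G_\tau(\sigma)$ for some ranking $\tau$. For a voter $i$, let $R_i(\sigma)$ be the set of sources of $G_{\sigma_i}(\sigma)$.
\end{definition}

\begin{proposition}\label{prop:general}
For every $\varphi$, the rules $\RPU$ and $R_i$ are CC. They are monotonic if $\varphi$ is monotonic, and they are Smith-consistent and ISDA if $\varphi$ respects majorities.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:clones}, the sources of $G_\tau(\sigma)$ are those of $G_\tau(\sigma/K)$, with $k$, if present, replaced by the sources of $G_\tau(\sigma|_K)$. This proves CC for $R_i$ and one inclusion for $\RPU$. For the other inclusion, any ranking of $K$ can be substituted for $k$ in any ranking of the candidates of $\sigma/K$. Monotonicity is Lemma~\ref{lem:basic}(d).

Suppose that $\varphi$ respects majorities, and let $S=\Sm(\sigma)$. Every pair from $S$ to $A\setminus S$ is an edge. These edges lie on no cycle, so they are locked, and all sources belong to $S$. Paths between members of $S$ stay in $S$, so by Lemma~\ref{lem:basic}(a) the locked graph on $S$ is $G_\tau(\sigma|_S)$. The winners therefore depend only on $\sigma|_S$, and deleting a candidate outside $S$ does not change the Smith set.
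\end{proof}

\begin{theorem}\label{thm:union}
With majority rule as $\varphi$, the rule $\RPU$ is anonymous, CC, monotonic, Smith-consistent, ISDA, and resolvable. It has a single winner whenever the margins of distinct unordered pairs are nonzero and distinct in absolute value.
\end{theorem}

\begin{proof}
The rule depends only on margins, so it is anonymous. If the margins are nonzero and distinct, $\tau$ is irrelevant. Moreover, any two candidates are then joined by an edge that is locked or overruled, so there is only one source. By Proposition~\ref{prop:general}, only resolvability remains.

Let $a$ be a source of $G=G_\tau(\sigma)$, and let $r$ be a topological order of $G$ that starts with $a$. Call a pair \emph{forward} if it agrees with $r$, and let $G'\supseteq G$ consist of all forward edges of $\sigma+r$. A backward edge of $\sigma+r$ was already an edge of $\sigma$, and was overruled in $G$. Adding $r$ lowers its margin and raises the margins on the overruling path. It is therefore overruled in $G'$ under every tie-breaking ranking, and $G'$ is the locked graph of $\sigma+r$ for all of them. Finally, let $b\ne a$. If $M(a,b)\ge0$ in $\sigma$, then $(a,b)\in G'$. Otherwise $G$ has a path from $a$ to $b$. So $a$ is the only source of $G'$.
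\end{proof}

\subsection{A Polynomial-Time Refinement}

The definition of $\RPU$ ranges over $m!$ rankings. To make it tractable, we build the tie-breaking ranking from pieces of ballots, changing the voter only where there is a trace of a clone set. For $x\notin L$, say that $x$ \emph{heads} $L$ if $x\in R_i(\sigma|_{L+x})$ for some voter $i$.

\begin{definition}
A \emph{ladder} for $a$ is a partition of $A$ into nonempty \emph{layers} $L_0=\{a\},L_1,\dots,L_t$ such that
\begin{enumerate}
\item[(L1)] $N(x,z)\supseteq N(y,z)$ whenever $x\in L_p$, $y\in L_q$, $z\in L_j$, and $p\le q<j$;
\item[(L2)] $x$ heads $L_j$ whenever $x\in L_p$ and $p<j$.
\end{enumerate}
The \emph{ladder rule} $\Lad$ elects the candidates who have a ladder.
\end{definition}

\begin{theorem}\label{thm:ladder}
The rule $\Lad$ is anonymous, CC, monotonic, Smith-consistent, resolvable, and computable in polynomial time. Moreover, $\Lad(\sigma)\subseteq\RPU(\sigma)$ for all $\sigma$.
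\end{theorem}

\begin{proof}[Proof sketch]
Raising $a$ preserves her ladders, and ladders can be concatenated, restricted to clone sets, and contracted. To find a ladder, we add one layer at a time and remember the set of candidates used so far. Condition (L1) and a majority argument show that only polynomially many such sets need to be considered. Appendix~\ref{app:rp} gives the full proof.
\end{proof}

\section{CC Transformations without Clone-Aware Relaxations}\label{sec:repair}

\begin{definition}
A \emph{CC repair} assigns to each SCF $f$ a CC SCF $f^*$ that agrees with $f$ on two-candidate profiles and equals $f$ if $f$ is already CC. It \emph{preserves} a property if $f^*$ has the property whenever $f$ does.
\end{definition}

The map $f\mapsto f^{CC}$ is a CC repair. We can now say which of its clone-aware guarantees can be replaced by the original axioms.

\begin{theorem}\label{thm:repair}
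\begin{enumerate}
\item[(1)] There is a CC repair that preserves each of anonymity, Condorcet consistency, Smith consistency, decisiveness, monotonicity, and ISDA.
\item[(2)] No CC repair preserves pessimistic participation, and none preserves both decisiveness and optimistic participation.
\item[(3)] No CC repair that also agrees with $f$ on clone-free three-candidate profiles preserves monotonicity.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) If $f$ is CC, let $f^*=f$. Otherwise, let $\varphi$ be the restriction of $f$ to two-candidate profiles. If $f$ is decisive, let $f^*=R_i$, where $i$ is the lowest-numbered voter present. If not, let $f^*=\RPU$. In both cases $f^*$ agrees with $\varphi$ on two candidates, and it is CC by Proposition~\ref{prop:general}.

If $f$ is decisive, any two candidates are joined by an edge, so there is only one source. If $f$ is anonymous, then it is not decisive, since two opposed voters force a tie, and $\RPU$ inherits anonymity from $\varphi$. Each of Condorcet consistency, Smith consistency, and ISDA implies that $\varphi$ respects majorities. Proposition~\ref{prop:general} now gives the remaining properties.

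(2) Plurality satisfies pessimistic participation. Its repair respects majorities, so it violates the axiom by Lemma~\ref{lem:blocs} with blocs of sizes $6,5,4,3$. For the second claim, apply Theorem~\ref{thm:noshow}(3) to the repair of the rule in Proposition~\ref{prop:sharp}(c).

(3) Plurality is monotonic. On the two profiles of Section~\ref{sec:intro}, such a repair of Plurality must elect $\{a\}$ and $\{b\}$, respectively.
\end{proof}

Part (1) is an existence statement. Unlike $f^{CC}$, this repair retains only the two-candidate behavior of a rule that fails CC, and we claim no running-time bound for it. Part (3) shows that agreement on clone-free profiles cannot be extended to any larger number of candidates. When $f$ is majority rule on two candidates, $\Lad$ provides an anonymous, monotonic CC replacement that runs in polynomial time.

\section{Conclusion and Future Work}

Of the three axioms that the CC transformation weakens, participation is the only one that conflicts with CC itself. The conflict also separates CC from IoC, which is compatible with participation.

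Some questions remain open. We prove ISDA for $\RPU$ and tractability for $\Lad$, but we do not know an anonymous, resolvable, monotonic CC rule with both properties. For optimistic participation, we exclude decisive rules that respect majorities and exhibit forced ties, but we do not decide whether an anonymous CC rule can combine this axiom with resolvability. Finally, it would be useful to have a monotonicity-preserving repair that agrees with the original rule on most profiles.

\appendix

\section{On Section~\ref{sec:noshow} (A No-Show Paradox for CC)}\label{app:noshow}

We prove Proposition~\ref{prop:sharp}. In parts (a) and (c), give voter $i$ weight $1+2^{-i}$. Distinct finite sets of voters then have distinct weights, and a larger set is always heavier.

\paragraph{Part (a).}
Following \citet{M88}, use maximin: a candidate's score is her smallest weighted margin, and the highest score wins. A weighted Condorcet winner is elected if there is one. Otherwise the candidates form a cycle. Its three margins are distinct, because if one majority supported two edges of the cycle, it would oppose the third. So the rule is decisive. If two of three candidates are clones, the weighted majority relation is transitive, and its top is the candidate prescribed by CC.

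Let a newcomer of weight $w$ prefer the old winner $x$ to $y$. Either $x$ is her first choice, in which case the score of $x$ rises by $w$, or $y$ is her last choice, in which case the score of $y$ falls by $w$. No score changes by more than $w$, so $y$ does not overtake $x$.

\paragraph{Part (b).}
On two candidates, let $f$ be majority rule with ties broken by the lowest-numbered voter. On more candidates, let $f$ elect that voter's first choice. We use $f^{CC}$, which is decisive and CC. With at most two voters, it elects the first choice of the lowest-numbered voter, so participation holds for such electorates.

Now take three voters, labeled $1,2,3$ in increasing order, with first choices $t_1,t_2,t_3$, and let $x$ be the winner. At each visited node, the chosen child is the favorite child either of voter 1 or of both other voters. Without voter 2 or voter 3, the winner is $t_1$. If $x\ne t_1$, then at the node where their branches separate, the chosen child is not the favorite of voter 1. So voters 2 and 3 prefer $x$ to $t_1$. Without voter 1, the winner is $t_2$. If $x\ne t_2$, then at the node where their branches separate, the chosen child is not the favorite of voter 2. So voter 1 prefers $x$ to $t_2$.

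\paragraph{Part (c).}
We use a weighted form of the descending-coalitions method of \citet{W97}. Let $w(S)$ be the weight of the voters for whom $S$ is a top segment, and let
\[
\mu(x,y)=\max\{w(S):x\in S,\ y\notin S\}.
\]
The values $\mu(x,y)$ and $\mu(y,x)$ are weights of disjoint sets of voters, not both empty, so they differ. List all sets $S$ by non-increasing weight. Then $\mu(x,y)>\mu(y,x)$ exactly when the membership vector of $x$ is lexicographically greater than that of $y$. This relation is thus a linear order, and we elect its top. The rule respects majorities. A newcomer who prefers $x$ to $y$ neither increases $\mu(y,x)$ nor decreases $\mu(x,y)$, which gives participation.

Let $K$ be a clone set, and suppose that $x$ and $y$ are not both in $K$. If a voter's top segment $S$ splits $K$, then $S\cup K$ and $S\setminus K$ are also top segments for her. If $S$ contains $x$ but not $y$, so does one of these two sets. Hence $\mu(x,y)$ is attained by a set that does not split $K$, and it is unchanged by contraction. This gives IoC.

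\paragraph{Part (d).}
Let $h$ be majority rule on two candidates, and let it elect everyone otherwise. Then $h^{CC}$ is anonymous and CC. Suppose that $x$ wins in $\sigma$ but not in $\sigma+r$. The descent in $\sigma+r$ abandons $x$ at a Q-node whose children are ranked $B_1,\dots,B_\ell$ by a strict majority, with $x\in B_j$ for some $j>1$. Let $K_1=B_1\cup\dots\cup B_{j-1}$ and $K_2=B_j\cup\dots\cup B_\ell$. These sets and their union are also clone sets of $\sigma$. Since $x$ wins in $\sigma$, CC implies that $K_1$ does not beat $K_2$ there. So $r$ ranks $K_1$ above $K_2$. Some member of $B_1$ wins in $\sigma+r$, and the newcomer prefers her to $x$. \qed

\section{On Section~\ref{sec:rp} (Monotonic Ranked Pairs)}\label{app:rp}

We prove Theorem~\ref{thm:ladder}. Throughout, $\varphi$ is majority rule. Lemma~\ref{lem:basic}(d) and neutrality give the following observation.
\begin{quote}
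(H) If $x$ heads $L$ via voter $i$, $y\notin L$, and $N(y,z)\supseteq N(x,z)$ for all $z\in L$, then $y$ heads $L$ via voter $i$.
\end{quote}
Thus, given (L1), it suffices to check (L2) for one member of $L_{j-1}$. The voter $i_j$ who serves for that member serves for all candidates in earlier layers.

\subsection{Basic Properties}

The rule is anonymous and neutral by definition. It is nonempty: for $m\ge2$, each $a\in R_i(\sigma)$ has the ladder $\{a\},A\setminus\{a\}$. Raising $a$ enlarges the sets $N(a,z)$ and changes nothing among the other candidates. So it preserves (L1), and it preserves (L2) by Lemma~\ref{lem:basic}(d). Hence $\Lad$ is monotonic.

Given a ladder, let $\tau$ list the layers in order from top to bottom, ordering each $L_j$ by $\sigma_{i_j}$. By Lemma~\ref{lem:basic}(d), every $x$ in an earlier layer is a source of $G_\tau(\sigma|_{L_j+x})$. Consider the union of the graphs $G_\tau(\sigma|_{L_j})$ and all edges from earlier to later layers. It is acyclic, and by Lemma~\ref{lem:basic}(c) it overrules every edge from a later to an earlier layer. By Lemma~\ref{lem:basic}(a) it equals $G_\tau(\sigma)$, so $a\in\RPU(\sigma)$. As a nonempty refinement of $\RPU$, the rule inherits Smith consistency and resolvability.

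\subsection{Composition Consistency}

Fix a clone set $K$. Composition below gives one inclusion in the definition of CC. Restriction and contraction give the other.

\paragraph{Composition.}
Suppose that $a\notin K$ has a ladder in $\sigma/K$. Replace the representative $k$ by $K$ in its layer. Condition (L1) holds because $K$ is a clone set, and (L2) holds because each $R_i$ is CC.

Suppose instead that $a$ has a ladder in $\sigma|_K$ and $k$ has a ladder in $\sigma/K$. Replace the first layer $\{k\}$ of the second ladder by all layers of the first. Every member of $K$ compares with outside candidates exactly as $k$ does, so (L1) and (L2) hold.

\paragraph{Restriction.}
Suppose that $a\in K$ has a ladder in $\sigma$. Intersect its layers with $K$, and discard empty layers. Condition (L1) is inherited. If $x\in K$ heads $L_j$ and $L_j\cap K\neq\emptyset$, then $(L_j\cap K)+x$ is a clone set of $\sigma|_{L_j+x}$. So $x$ heads $L_j\cap K$, because $R_{i_j}$ is CC. This gives a ladder for $a$ in $\sigma|_K$.

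\paragraph{Contraction.}
Suppose that $a$ has a ladder in $\sigma$. Choose the representative $k$ in the first layer $L_p$ that meets $K$; thus $k=a$ if $a\in K$. Delete $K\setminus\{k\}$, and discard empty layers. Condition (L1) is inherited. For (L2), we need only consider a surviving layer $L_j$ with $Y=L_j\cap K\ne\emptyset$ and a surviving $x\in L_q$ with $q<j$. Write $i=i_j$.

If $j=p$, then $x\notin K$, and $x$ heads the contracted layer because $R_i$ is CC. Now let $j>p$. The set $Y+k$ is a clone set of $\sigma|_{L_j+k}$, and $k$ is a source of $G_{\sigma_i}(\sigma|_{L_j+k})$. By Lemma~\ref{lem:clones}, $k$ heads $L_j\setminus Y$, and no locked edge leads from $L_j\setminus Y$ to $Y$. If $q\le p$, then $x$ heads $L_j\setminus Y$ by (L1) and (H).

It remains to treat $p<q<j$, where $x\notin K$. We claim that $x$ beats no member of $Y$. Otherwise, by (L1) and because $K$ is a clone set, every member of $L_q\setminus K$ would beat every member of $K$. The edge $(x,k)$ would then lie on no cycle in $\sigma|_{L_q+k}$, so it would always be locked. This contradicts the fact that $k$ heads $L_q$.

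Let $G=G_{\sigma_i}(\sigma|_{L_j+x})$. By Lemma~\ref{lem:basic}(b), deleting the source $x$ from $G$ gives the same graph as deleting the source $k$ from $G_{\sigma_i}(\sigma|_{L_j+k})$. Hence no edge of $G$ enters $Y$, either from $L_j\setminus Y$ or from $x$. Applying Lemma~\ref{lem:basic}(b) to $Y$ shows that $x$ heads $L_j\setminus Y$. We have obtained a ladder for $a$ in $\sigma/K$.

\subsection{Polynomial-Time Computation}

A \emph{state} is a pair $(P,x)$ with $x\in P\subseteq A$. There is a \emph{step} from $(P,x)$ to $(P\cup L,y)$ if
\begin{itemize}
\item $L$ is a clone set of $\sigma\setminus P$, and $y\in L$;
\item $x$ heads $L$; and
\item $N(x,z)\supseteq N(y,z)$ for all $z\notin P\cup L$.
\end{itemize}
The first condition is (L1) with $p=q$, and the third gives (L1) with $p<q$ by transitivity. Together with (H), this shows that $a$ has a ladder exactly when some sequence of steps leads from $(\{a\},a)$ to a state with $P=A$. The steps out of a state can be listed in polynomial time, since $L$ must be an interval of a fixed ballot restricted to $A\setminus P$.

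An \emph{obstruction} to $(P,x)$ is a nonempty set $Y\subseteq A\setminus P$ such that each $y\in Y$ beats $x$ and satisfies $N(y,z)\supseteq N(x,z)$ for all $z\notin P\cup Y$. A state is \emph{viable} if it has no obstruction and
\begin{equation}\label{eq:viable}
N(y,z)\supseteq N(x,z)\qquad\text{for all }y\in P,\ z\notin P.
\end{equation}
Viability can be tested in polynomial time. Start with the set $Y$ of all candidates outside $P$ who beat $x$, and repeatedly discard any member that violates the condition for the current $Y$. Members of an obstruction are never discarded, so an obstruction exists exactly when the final set is nonempty.

\begin{lemma}\label{lem:viable}
In a ladder, every state $(L_0\cup\dots\cup L_j,x)$ with $x\in L_j$ is viable.
\end{lemma}

\begin{proof}
Condition \eqref{eq:viable} follows from (L1). Suppose that $Y$ is an obstruction, and let $L$ be a layer that meets $Y$. By (L2), $x$ is a source of $G=G_{\sigma_i}(\sigma|_{L+x})$ for some $i$. Each member of $Y\cap L$ beats $x$, so $G$ has a path from $x$ to her. Let $(z,y)$ be the earliest edge of $G$ with $z\notin Y$ and $y\in Y$. Since $y$ beats $x$, we have $z\ne x$. Thus $z\in L\setminus Y$, and $M(z,x)\ge M(z,y)>0$.

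The edge $(z,x)$ is therefore overruled by a path from $x$ to $z$. Let $(x,c)$ be its first edge. Since $x$ beats $c$, we have $c\in L\setminus Y$ and $c\neq z$. Hence
\[
M(y,c)\ge M(x,c)\ge M(z,x)\ge M(z,y)>0.
\]
It follows that $(y,c)$ is earlier than $(z,y)$. This is immediate if the four margins are not all equal. If they are equal, it follows from (O), applied first at $x$ and then at $y$.

Now $G$ has a path from $c$ through $z$ to $y$, so $(y,c)$ is not locked. It is therefore overruled by a path from $c$ to $y$. This path enters $Y$ through an edge earlier than $(y,c)$, and hence earlier than $(z,y)$. This contradicts the choice of $(z,y)$.
\end{proof}

\begin{lemma}\label{lem:count}
There are at most $m^3$ viable states.
\end{lemma}

\begin{proof}
Fix a voter $v$. Let $(P,x)$ and $(P',x)$ be viable, with neither set contained in the other. If every member of $P\setminus P'$ beat $x$, then \eqref{eq:viable} for $P$ would make $P\setminus P'$ an obstruction to $(P',x)$. So some $y\in P\setminus P'$ has $|N(x,y)|\ge n/2$. Similarly, some $y'\in P'\setminus P$ has $|N(x,y')|\ge n/2$.

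By \eqref{eq:viable}, voters in $N(x,y)$ rank all of $P'$ above $y$, and voters in $N(x,y')$ rank all of $P$ above $y'$. These two sets of voters disagree about $y$ and $y'$, so they are disjoint and together form the whole electorate. Whichever of them contains $v$, the sets $P$ and $P'$ have different lowest members on her ballot.

Consequently, once $x$ and the lowest member of $P$ on $\sigma_v$ are fixed, the viable sets $P$ form a chain. There are at most $m^2$ such chains, each with at most $m$ members.
\end{proof}

To decide whether $a$ wins, search from $(\{a\},a)$ and discard every state that is not viable. The search is correct by Lemma~\ref{lem:viable}, and it takes polynomial time by Lemma~\ref{lem:count}. This completes the proof of Theorem~\ref{thm:ladder}. \qed

\end{document}
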